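\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Strong measurable modifications of arbitrary stochastic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every stochastic flow of measurable mappings in a locally compact separable metric space has a jointly measurable modification that satisfies the flow property without exceptions. For flows with continuous one-point motions, its trajectories are continuous apart from an arbitrarily small initial jump at exceptional starting points. On a topological manifold of any dimension this jump can always be removed. We construct a flow on a metric tree for which it cannot.
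\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study stochastic flows of measurable mappings, in the sense of Le Jan and Raimond \cite{LJR}, in a locally compact separable metric space $(M,\rho)$. We first recall the setting, with the labels used by Raimond and Riabov \cite{RR}. Let $\sP^{(n)}$, $n\in\N$, be Feller transition functions on $M^n$ such that
\begin{enumerate}[(TF 1)]
\item the projection of $\sP^{(n)}$ on any $k$ of its coordinates is $\sP^{(k)}$;
\item $\sP^{(2)}_t((x,x),\cdot)$ is carried by the diagonal, for all $t$ and $x$.
\end{enumerate}
Give the set $\mathbb F$ of measurable self-mappings of $M$ its cylindrical $\sigma$-field. A \emph{stochastic flow of measurable mappings} is a family $(\psi_{s,t}:s\le t)$ of $\mathbb F$-valued random variables on a space $(\Omega,\mathcal A,\PP)$, with $\psi_{s,s}=\mathrm{id}$, that has the following properties.
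\begin{enumerate}[(SF 1)]
\item The law of $(\psi_{s,t}(x_1),\dots,\psi_{s,t}(x_n))$ is $\sP^{(n)}_{t-s}(x,\cdot)$.
\item There are measurable mappings $\mathcal J_t:\mathbb F\times M\to M$ such that, for fixed $s\le t\le u$ and $x$, a.s.\ $\mathcal J_{t-s}(\psi_{s,t})(x)=\psi_{s,t}(x)$ and $\psi_{s,u}(x)=\mathcal J_{u-t}(\psi_{t,u})(\psi_{s,t}(x))$.
\item The mappings $\psi_{t_i,t_{i+1}}$ are independent whenever $t_1\le\dots\le t_n$.
\item For $f\in C_0(M)$, the mapping $(s,t)\mapsto f(\psi_{s,t}(x))\in L^2(\PP)$ is continuous, uniformly in $x$.
\item For $f\in C_0(M)$, the mapping $x\mapsto f(\psi_{s,t}(x))\in L^2(\PP)$ is continuous and vanishes at infinity.
\end{enumerate}
By \cite{LJR}, such a flow exists under (TF 1) and (TF 2). Throughout the paper, $\psi^0$ denotes one. A family $\psi$ with $\psi_{s,s}=\mathrm{id}$ is a \emph{modification} of $\psi^0$ if $\psi_{s,t}(x)=\psi^0_{s,t}(x)$ a.s.\ for each $(s,t,x)$. It is \emph{measurable} if it is jointly measurable in $(s,t,x,\omega)$, and \emph{continuous} if all trajectories $t\mapsto\psi_{s,t}(\omega,x)$ are continuous. It is \emph{strong} if
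\begin{enumerate}[(SF 1)]\setcounter{enumi}{5}
\item $\psi_{s,u}=\psi_{t,u}\circ\psi_{s,t}$ for all $s\le t\le u$ and all $\omega$.
\end{enumerate}
The standard condition for the continuity of the one-point motion is
\begin{enumerate}[(TF 1)]\setcounter{enumi}{2}
\item $\sup_{x\in K}\sP^{(1)}_t(x,\{y:\rho(x,y)>r\})=o(t)$ as $t\downarrow0$, for compact $K$ and $r>0$.
\end{enumerate}

Strong measurable modifications are classical for SDE's with regular coefficients \cite{Ku}. Darling \cite{Da} constructed strong flows in great generality, but without measurability. Riabov \cite{Ri} treated flows in $\R$ that satisfy an estimate on meeting times; see \cite{Yu} for a recent result on a particular coalescing flow. The perfection theorems of \cite{KS,LSV} take (SF 6) as a hypothesis. The most general result we know is that of Raimond and Riabov \cite[Theorem 3.9]{RR}. They follow the trajectories issued from a countable dense subset of $\R\times M$, the \emph{skeleton}, and assume (TF 3) together with
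\begin{enumerate}[(TF 1)]\setcounter{enumi}{3}
\item for compact $L\subset\R\times M$, the tails of skeleton trajectories that start in $L$ a.s.\ form a relatively compact set of paths.
\end{enumerate}
Under two further hypotheses on the bifurcation points of the skeleton, they obtain a strong measurable continuous modification. They verify these hypotheses for instantaneously coalescing flows on metric graphs and for the Tanaka and Burdzy--Kaspi flows. We prove the following.
\begin{itemize}
\item \emph{Every stochastic flow of measurable mappings has a strong measurable modification} (Theorem \ref{thm:general}). Its trajectories are c\`adl\`ag after the starting time. Under (TF 3) they are continuous, except for an initial jump smaller than a prescribed $\varepsilon$, which a.s.\ does not occur at any given starting point.
\item \emph{If $M$ is a topological manifold, with or without boundary, then (TF 3) alone implies the existence of a strong measurable continuous modification} (Corollary \ref{cor:manifold}).
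\item \emph{On a metric tree there is a flow that satisfies (TF 3) and has no strong continuous modification} (Theorem \ref{thm:tree}). Thus the initial jump cannot be removed in general. This flow also shows that (TF 4) does not follow from (TF 1)--(TF 3), which answers the question in \cite[Remark 3.3]{RR}.
\end{itemize}

Our approach rests on one estimate. We predict the future of a trajectory from its present position and from a noisy observation of finitely many skeleton trajectories. The predictions are built from martingales, so Doob's inequality makes them accurate at all times simultaneously. Two paths along which all predictions are accurate cannot meet and then separate. As a result, no analysis of bifurcation points is needed.

This is carried out in Section \ref{sec:regular}, and the general theorem follows in Section \ref{sec:general}, together with a perfect cocycle version. It then remains to start continuous trajectories from the exceptional points. In Section \ref{sec:line} we do this in dimension one by an adaptation of Perron's method. In Section \ref{sec:higher} we do it in higher dimensions, using the theorems of Brouwer and Baire. Section \ref{sec:examples} contains examples and the counterexample. The measurability results (A1)--(A4) that we use are stated in the Appendix.

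\section{Regular paths of a stochastic flow}\label{sec:regular}

In this section we construct a random coalescing family of paths which, for each starting point, a.s.\ contains the trajectory of $\psi^0$ issued from that point.

\subsection{Notations}

A path is a mapping $\gamma:[i(\gamma),\infty)\to M$. We put $\gamma(t)=\gamma(i(\gamma))$ for $t<i(\gamma)$. Its \emph{tails} are its restrictions to $[t,\infty)$, $t\ge i(\gamma)$. A family of paths is \emph{coalescing} if two members that agree at a time $t\ge i(\gamma)\vee i(\gamma')$ agree on $[t,\infty)$. Its \emph{trace} is the set of all points $(t,\gamma(t))$ with $\gamma$ in the family and $t\ge i(\gamma)$.

If (TF 3) holds, $\mathsf X$ denotes the Polish space of continuous paths, with convergence of starting times and locally uniform convergence. Otherwise $\mathsf X$ denotes the standard Borel space of c\`adl\`ag paths. For $p=(s,x)$, let $X^p$ be an $\mathsf X$-valued modification of $\psi^0_{s,\cdot}(x)$ starting at $p$ (see \cite[Ch.~4, \S2]{EK}).

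Let $p_n=(s_n,x_n)$ enumerate $\Q\times M_0$, where $M_0$ is countable and dense in $M$. The skeleton is $\Phi=(X^{p_n})_{n\in\N}$; no compactness is required of it. It takes values in the standard Borel space $S$ of sequences $\varphi\in\mathsf X^\N$ in which $\varphi_n$ starts at $p_n$. We denote its law by $\mu$. Under (TF 3), \cite[Lemma 3.2]{RR} states that for $\mu$-a.e.\ $\varphi$,
\begin{equation}\label{eq:dense}
\{\varphi_n(t):s_n<t\}\text{ is dense in $M$ for every }t\in\R .
\end{equation}
Except in Corollary \ref{cor:cocycle}, our modifications are Borel functions of $(s,t,x,\varphi)$ evaluated at $\varphi=\Phi$. It is enough to define them on a Borel set of full $\mu$-measure, and to put $\psi_{s,t}=\mathrm{id}$ elsewhere.

Let $\cF_t$ be generated by the null sets and the variables $\psi^0_{r,u}(x)$, $r\le u\le t$. By (SF 2) and (SF 3), $\psi^0_{t,u}$ is independent of $\cF_t$. Hence, for points $q_1,\dots,q_n\in(-\infty,t]\times M$, for $u\ge t$ and bounded Borel $g$,
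\begin{equation}\label{eq:markov}
\E[g(X^{q_1}_u,\dots,X^{q_n}_u)\mid\cF_t]=\sP^{(n)}_{u-t}g(X^{q_1}_t,\dots,X^{q_n}_t).
\end{equation}

\subsection{A prediction lemma}

\begin{lemma}\label{lem:predict}
Let $T\in\Q$, let $f\in C_0(M)$ with $0\le f\le1$, let $K\subset(-\infty,T]\times M$ be compact, and let $0<\eta<1$. There are indices $n_1,\dots,n_N$ and a continuous function $\Xi$ on $(-\infty,T]\times M\times M^N\times M^N$ such that
\[
F(\varphi;t,z)=\Xi\big(t,z,(\varphi_{n_j}(t))_{j\le N},(\varphi_{n_j}(T))_{j\le N}\big)
\]
satisfies, for every $p=(s,x)\in K$,
\[
\Big\|\sup_{s\le t\le T}\big|F(\Phi;t,X^p_t)-f(X^p_T)\big|\Big\|_{L^2}\le9\eta .
\]
\end{lemma}

\begin{proof}
By (SF 4) and (SF 5), $p\mapsto f(X^p_T)$ is continuous from $(-\infty,T]\times M$ to $L^2$. So there are indices $n_1,\dots,n_N$, with $s_{n_j}\le T$, such that each $f(X^p_T)$, $p\in K$, is within $L^2$-distance $\eta$ of one of the variables $\xi_j=f(\Phi_{n_j}(T))$. Put $V_t=(\Phi_{n_j}(t))_{j\le N}$.

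For $g\in C_b(M^N\times M)$ there is a continuous function $\Pi g$ on $(-\infty,T]\times M^N\times M$, with values in $[\inf g,\sup g]$, such that
\begin{equation}\label{eq:Pi}
\E[g(V_T,X^p_T)\mid\cF_t]=\Pi g(t,V_t,X^p_t)\qquad\text{for all }p=(s,x),\ s\le t\le T.
\end{equation}
Indeed, the times $s_{n_j}$ cut $(-\infty,T]$ into finitely many intervals. Set $\Pi g(T,\cdot)=g$ and proceed backwards. On an interval with right endpoint $r$, obtain $\Pi g(t,\cdot)$ from $\Pi g(r,\cdot)$ by applying the transition function for time $r-t$ to the last coordinate and the coordinates with $s_{n_j}<r$, the others being frozen. Feller transition probabilities are weakly continuous in the pair (time, starting point), so $\Pi g$ is continuous. Equation \eqref{eq:Pi} follows from \eqref{eq:markov}.

Take a continuous partition of unity $g_1,\dots,g_L$ on $[0,1]^N$ whose supports are non-empty and have diameter at most $\eta$ in the maximum norm. Choose a point $a^i$ in the support of $g_i$, and set
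\[
h_i(v)=(1-\eta^2)\,g_i(f(v_1),\dots,f(v_N))+\eta^2/L,\qquad H_i=h_i(V_T).
\]
Then $h_i\ge\eta^2/L$, $\sum_ih_i=1$, and
\begin{equation}\label{eq:cells}
\sum_iH_i\,(\xi_j-a^i_j)^2\le2\eta^2\qquad(j\le N).
\end{equation}
Define
\[
\Xi(t,z,v,w)=\sum_ih_i(w)\,\frac{\Pi(h_i\otimes f)(t,v,z)}{\Pi(h_i\otimes1)(t,v,z)} .
\]

Fix $p=(s,x)\in K$, put $\xi=f(X^p_T)$, and choose $j$ with $\|\xi-\xi_j\|_{L^2}\le\eta$. By \eqref{eq:Pi},
\[
F(\Phi;t,X^p_t)=\sum_iH_iR_i(t),\qquad R_i(t)=\frac{\E[H_i\xi\mid\cF_t]}{\E[H_i\mid\cF_t]},
\]
where each $R_i$ is right-continuous on $[s,T]$. By Bayes' formula, $R_i(t)$ is the conditional expectation of $\xi$ given $\cF_t$ under the probability measure $H_i\,d\PP/\E H_i$. Doob's inequality under this measure gives
\[
\E\Big[H_i\sup_t(R_i(t)-a^i_j)^2\Big]\le4\,\E\big[H_i(\xi-a^i_j)^2\big].
\]
For a random vector $(Y_i)_{i\le L}$, write $\|Y_i\|_*=(\sum_i\E[H_iY_i^2])^{1/2}$. By \eqref{eq:cells}, $\|\xi-a^i_j\|_*\le\eta+\sqrt2\eta\le3\eta$. Therefore
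\[
\Big\|\sup_t|R_i(t)-\xi|\Big\|_*\le(2+1)\,\|\xi-a^i_j\|_*\le9\eta .
\]
Finally, $(\sum_iH_iR_i(t)-\xi)^2\le\sum_iH_i(R_i(t)-\xi)^2$ by convexity, and the lemma follows.
\end{proof}

\subsection{The family of regular paths}

For a set $\Gamma\subset S\times\mathsf X$, we denote its section at $\varphi$ by $\Gamma(\varphi)$.

\begin{theorem}\label{thm:regular}
There is a Borel set $\Gamma\subset S\times\mathsf X$ such that
\begin{enumerate}[(i)]
\item for every $\varphi$, the family $\Gamma(\varphi)$ is coalescing and contains the tails of its members;
\item for every $p\in\R\times M$, a.s.\ $X^p\in\Gamma(\Phi)$.
\end{enumerate}
Under (TF 3) there are also Borel sets $\cK_1\subset\cK_2\subset\dots\subset\Gamma$, with compact sections $\cK_m(\varphi)$, whose union $\cK$ satisfies (ii).
\end{theorem}

\begin{proof}
Fix a countable family of functions in $C_0(M)$, with values in $[0,1]$, that separates points. Let $(T_j,f_j)$ enumerate the pairs formed by a rational number and one of these functions. Let $K_k$ be compact sets increasing to $\R\times M$. Let $F_{j,k}$ be given by Lemma \ref{lem:predict} for $T_j$, $f_j$, the set $K_k\cap((-\infty,T_j]\times M)$ and $\eta=4^{-k}/9$.

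Let $\Gamma_m$ be the set of pairs $(\varphi,\gamma)$ such that
\begin{equation}\label{eq:regular}
|F_{j,k}(\varphi;t,\gamma(t))-f_j(\gamma(T_j))|\le2^{-k}
\quad\text{whenever }k\ge m\vee j,\ \ i(\gamma)\le t<T_j .
\end{equation}
By right-continuity it suffices to test rational $t$, so $\Gamma_m$ is Borel. Put $\Gamma=\bigcup_m\Gamma_m$.

Condition \eqref{eq:regular} passes to tails. If $\gamma\in\Gamma(\varphi)$ and $i(\gamma)\le t<T_j$, then
\[
f_j(\gamma(T_j))=\lim_{k\to\infty}F_{j,k}(\varphi;t,\gamma(t)).
\]
Thus $(\varphi,t,\gamma(t))$ determines $\gamma$ at all rational times after $t$, hence on $[t,\infty)$. This proves (i).

Fix $p$. For large $k$ we have $p\in K_k$. By Chebyshev's inequality, the probability that $(\Phi,X^p)$ violates the inequality in \eqref{eq:regular} for this $k$, some $j\le k$ and some $t$ is then at most $k4^{-k}$. The Borel--Cantelli lemma gives (ii).

Assume (TF 3). Then $F_{j,k}(\varphi;\cdot,\cdot)$ is continuous, so $\Gamma_m(\varphi)$ is closed in $\mathsf X$. The law of $X^p$ depends continuously on $p$ \cite[Ch.~4, Theorem 2.5]{EK}. By Prokhorov's theorem there are increasing compact sets $\mathcal C_m\subset\mathsf X$ with $\PP[X^p\notin\mathcal C_m]\le2^{-m}$ for $p\in K_m$. Take $\cK_m=\Gamma_m\cap(S\times\mathcal C_m)$.
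\end{proof}

We call the members of $\Gamma(\varphi)$ \emph{regular paths}.

\section{Strong measurable modifications}\label{sec:general}

In this section $M$ and $\psi^0$ are arbitrary.

\subsection{Existence of a strong measurable modification}

\begin{theorem}\label{thm:general}
Every stochastic flow of measurable mappings $\psi^0$ has a strong measurable modification $\psi$ such that
\begin{enumerate}[(i)]
\item for all $(s,x,\omega)$, the trajectory $\psi_{s,\cdot}(x)$ agrees on $(s,\infty)$ with a c\`adl\`ag path defined on $[s,\infty)$, and this path is continuous if (TF 3) holds;
\item for each $(s,x)$, a.s.\ $\psi_{s,s+}(x)=x$.
\end{enumerate}
If (TF 3) holds and $\varepsilon>0$ is given, then $\psi$ can be chosen so that $\rho(\psi_{s,s+}(x),x)<\varepsilon$ for all $(s,x,\omega)$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:regular}(i), the Borel mapping $(\varphi,\gamma)\mapsto(\varphi,i(\gamma),\gamma(i(\gamma)))$ is injective on $\Gamma$. By (A1), its image $G$ is Borel and so is its inverse. The section $G(\varphi)$ is the trace of $\Gamma(\varphi)$. For $(s,x)\in G(\varphi)$, let $\psi_{s,\cdot}(x)$ be the regular path that starts at $(s,x)$.

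We restrict to a Borel set of full measure on which every $\varphi_n$ is regular and, under (TF 3), \eqref{eq:dense} holds. For $(s,x)\notin G(\varphi)$, let $n$ be the first index with $s_n<s$. Under (TF 3), take instead the first index that also satisfies $\rho(\varphi_n(s),x)<\varepsilon$. Put $\psi_{s,s}(x)=x$ and $\psi_{s,t}(x)=\varphi_n(t)$ for $t>s$.

The family $\psi$ is jointly measurable. For $t>s$, the tail of $\psi_{s,\cdot}(x)$ from time $t$ is regular in both cases. It is therefore the trajectory assigned to $(t,\psi_{s,t}(x))$, which is (SF 6). For fixed $p=(s,x)$, Theorem \ref{thm:regular}(ii) gives $\psi_{s,\cdot}(x)=X^p$ a.s. The remaining assertions hold by construction.
\end{proof}

\subsection{Perfect cocycles}

The next proof uses the averaging over shifts that is standard in the perfection of cocycles \cite{KS,LSV}.

\begin{corollary}\label{cor:cocycle}
Suppose that $(\Omega,\mathcal A)$ is standard Borel and carries a jointly measurable group $(\vartheta_h)_{h\in\R}$ of $\PP$-preserving mappings. Suppose that $\psi^0_{s+h,t+h}(\omega,x)=\psi^0_{s,t}(\vartheta_h\omega,x)$ a.s.\ for each $(s,t,h,x)$. Then $\psi^0$ has a strong measurable modification that satisfies (i) and (ii) of Theorem \ref{thm:general}, and for which this identity holds for all $(s,t,h,x,\omega)$.
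\end{corollary}

\begin{proof}
Write $\tau_h\gamma=\gamma(h+\cdot)$ and set
\[
\tilde\Gamma(\omega)=\{\gamma:\ \tau_h\gamma\in\Gamma(\Phi(\vartheta_h\omega))\text{ for Lebesgue-a.e. }h\}.
\]
This family is coalescing, contains its tails, and satisfies $\tilde\Gamma(\vartheta_h\omega)=\tau_h\tilde\Gamma(\omega)$. By Fubini's theorem, $\tilde\Gamma$ is Borel and a.s.\ contains any given $X^p$. As before, its trace $\tilde G$ is Borel and its members depend measurably on their starting points.

Fix $x_0\in M$. The set of $\omega$ such that $(r,x_0)\in\tilde G(\omega)$ for a.e.\ $r$ is Borel, invariant and of full measure. On it, (A3) gives a Borel function $r(\omega)<0$ with $(r(\omega),x_0)\in\tilde G(\omega)$. Repeat the previous proof, replacing $\varphi_n$ by the member of $\tilde\Gamma(\omega)$ that starts at $(s+r(\vartheta_s\omega),x_0)$. Every step now commutes with the shifts.
\end{proof}

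\section{Continuous modifications in dimension one}\label{sec:line}

We first extend a deterministic coalescing family in $\R$ to a flow. We then show that the extension is measurable.

\subsection{Flow extension of a coalescing family}\label{sec:perron}

Let $\cK$ be a coalescing family of continuous paths in $\R$, with trace $A$. We assume that $\cK$ contains a sequence $(\varphi_n)$ satisfying \eqref{eq:dense}. For a function $a:[s,\infty)\to\R$, consider the following conditions, required for all $\gamma\in\cK$ and all $r\ge s\vee i(\gamma)$:
\begin{align}
a(r)\le\gamma(r)&\ \Longrightarrow\ a\le\gamma\text{ on }[r,\infty),\label{eq:sub}\\
a(r)>\gamma(r)&\ \Longrightarrow\ a\ge\gamma\text{ on }[r,\infty).\label{eq:super}
\end{align}

\begin{lemma}\label{lem:cont}
A function that satisfies \eqref{eq:sub} and \eqref{eq:super} is continuous.
\end{lemma}

\begin{proof}
Given $t\ge s$, take $\gamma^\pm\in\cK$, started before $t$, with $\gamma^-(t)<a(t)<\gamma^+(t)$. Then $\gamma^-\le a\le\gamma^+$ after time $t$. The same holds at every $r<t$ at which all three have started. Indeed, $a(r)<\gamma^-(r)$ would give $a(t)\le\gamma^-(t)$, and $a(r)>\gamma^+(r)$ would give $a(t)\ge\gamma^+(t)$. By \eqref{eq:dense}, $\gamma^+(t)-\gamma^-(t)$ can be made arbitrarily small.
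\end{proof}

A \emph{subsolution} is a continuous function that satisfies \eqref{eq:sub}. Tails of members of $\cK$ are subsolutions, since continuous coalescing paths cannot cross. Define
\begin{equation}\label{eq:perron}
\psi_{s,t}(x)=\sup\{a(t):\ a\text{ is a subsolution on }[s,\infty),\ a(s)\le x\}.
\end{equation}

\begin{proposition}\label{prop:perron}
The mappings $\psi_{s,t}:\R\to\R$ are non-decreasing, have continuous trajectories, and satisfy $\psi_{s,s}=\mathrm{id}$ and (SF 6). Moreover, $\psi_{s,t}(\gamma(s))=\gamma(t)$ for $\gamma\in\cK$ and $i(\gamma)\le s\le t$.
\end{proposition}

\begin{proof}
Monotonicity and the last assertion are immediate from \eqref{eq:sub} and \eqref{eq:perron}. With \eqref{eq:dense}, they show that $\bar a=\psi_{s,\cdot}(x)$ is finite and that $\bar a(s)=x$.

Subsolutions can be spliced. Let $a$ and $b$ be subsolutions on $[s,\infty)$ and $[r,\infty)$, with $r\ge s$ and $b(r)\le a(r)$. Then the function equal to $a$ on $[s,r]$ and to $a\vee b$ afterwards is a subsolution. To see this, note that a path $\gamma\in\cK$ which is above $a$ at a time in $[s,r]$ satisfies $\gamma(r)\ge a(r)\ge b(r)$, and so stays above both.

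The function $\bar a$ inherits \eqref{eq:sub}. If $\bar a(r)>\gamma(r)$, some $a$ in \eqref{eq:perron} has $a(r)>\gamma(r)$, and splicing $a$ with $\gamma$ gives \eqref{eq:super}. By Lemma \ref{lem:cont}, $\bar a$ is continuous, so it is a subsolution.

Let $t\ge s$ and $\bar b=\psi_{t,\cdot}(\bar a(t))$. The tail of $\bar a$ from $t$ is a subsolution, so $\bar a\le\bar b$ on $[t,\infty)$. Splicing $\bar a$ with $\bar b$ gives the opposite inequality. This is (SF 6).
\end{proof}

Formula \eqref{eq:perron} does not by itself define a Borel function. The next lemma will reduce it to countably many quantities. For $u,q\in\Q$ and $s<u$, put
\begin{gather*}
b(s)=\inf\{x:\psi_{s,u}(x)>q\}=\inf\{\varphi_n(s):s_n<s,\ \varphi_n(u)>q\}\in[-\infty,\infty],\\
Z=\{s<u:\ b(s)\in\R,\ \psi_{s,u}(b(s))>q\},\qquad
\sigma_v=\sup\big(Z\cap(-\infty,v)\big)\quad(v\in\Q).
\end{gather*}
The two infima agree by monotonicity and \eqref{eq:dense}.

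\begin{lemma}\label{lem:right}
Let $s<u$, $b(s)\in\R$ and $(s,b(s))\notin A$. Then $s\in Z$ if and only if either $\sigma_v>s$ for all rational $v>s$, or $s=\sigma_v\in Z$ for some rational $v$.
\end{lemma}

\begin{proof}
If $s\in Z$ and $\sigma_v\le s$ for some rational $v>s$, then $s=\sigma_v$. For the converse, we must show that $s\in Z$ whenever some sequence $r_k\in Z$ decreases strictly to $s$.

Let $a_k=\psi_{r_k,\cdot}(b(r_k))$. Since $a_{k+1}(u)>q$, the flow property gives $a_{k+1}(r_k)\ge b(r_k)$. Hence $a_{k+1}\ge a_k$ on $[r_k,\infty)$. Put $a=\lim_ka_k$ on $(s,\infty)$ and $a(s)=b(s)$.

Let $\gamma\in\cK$ with $i(\gamma)\le s$. By assumption $\gamma(s)\ne b(s)$. If $\gamma(s)>b(s)$, then $\gamma(u)>q$, so $\gamma(r_k)\ge b(r_k)$ and $\gamma\ge a_k$ on $[r_k,\infty)$. If $\gamma(s)<b(s)$, then $\gamma(u)\le q$, so $\gamma(r_k)\le b(r_k)$ and $\gamma\le a_k$ on $[r_k,\infty)$. Thus $a$ is finite and satisfies \eqref{eq:sub} and \eqref{eq:super} for $r=s$. For $r>s$, both conditions pass to the increasing limit. By Lemma \ref{lem:cont}, $a$ is a subsolution. Hence $\psi_{s,u}(b(s))\ge a(u)>q$.
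\end{proof}

\subsection{Existence of a strong measurable continuous modification}

\begin{theorem}\label{thm:line}
Let $M$ be a one-dimensional manifold, with or without boundary, and assume (TF 3). Then $\psi^0$ has a strong measurable continuous modification.
\end{theorem}

\begin{proof}
Suppose first that $M=\R$. Take $\cK$ from Theorem \ref{thm:regular}. Restrict to a Borel set of full measure on which \eqref{eq:dense} holds and all $\varphi_n$ belong to $\cK(\varphi)$, and define $\psi$ by \eqref{eq:perron}. Proposition \ref{prop:perron} gives $\psi_{s,\cdot}(x)=X^{(s,x)}$ a.s.\ for each $(s,x)$. Only measurability remains to be proved.

The pairs $(\varphi,a)\in S\times\mathsf X$ that violate \eqref{eq:sub} form the projection of the Borel set
\[
\{(\varphi,a,\gamma,r,t):\ \gamma\in\cK(\varphi),\ i(a)\vee i(\gamma)\le r\le t,\ a(r)\le\gamma(r),\ a(t)>\gamma(t)\},
\]
whose sections in $(\gamma,r,t)$ are $\sigma$-compact. By (A2), being a subsolution is a Borel property of $(\varphi,a)$. Consequently, for $u,q\in\Q$, the set
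\[
H=\{(\varphi,s,x):\ s<u,\ \psi_{s,u}(x)>q\}
\]
is analytic. The function $b$ is Borel in $(\varphi,s)$, so the sets $\{\varphi:\sigma_v>c\}$ are analytic. By (A4), after discarding a Borel null set, all the $\sigma_v$ are Borel. The sets $\{\varphi:\sigma_v\in Z\}$ are then analytic, and they become Borel after we discard another null set. We do this for all $u,q,v\in\Q$.

By (A2), the trace of $\cK$ is Borel in $(\varphi,s,x)$. So is its intersection with $H$, which is defined by the existence of $\gamma\in\cK(\varphi)$ passing through $(s,x)$ with $\gamma(u)>q$. Off the trace, $H$ consists of the points with $x>b(s)$ and of the points with $x=b(s)$ that satisfy the criterion of Lemma \ref{lem:right}. That criterion is now Borel, and hence so is $H$. Continuity of the trajectories gives joint measurability of $\psi$.

A general $M$ has countably many components, which we treat separately. Each is homeomorphic to $\R$, $[0,1]$, $[0,\infty)$ or $\R/\mathbb Z$. The argument above used only a Borel coalescing family with $\sigma$-compact sections and a Borel sequence of its members satisfying \eqref{eq:dense}. For an interval with boundary, add to both the constant paths issued from the points of $\Q^2$ whose space coordinate lies outside the interval. By monotonicity, the resulting flow in $\R$ leaves the interval invariant. For the circle, replace the paths by all their lifts to $\R$. The flow \eqref{eq:perron} then commutes with integer translations and descends to $\R/\mathbb Z$.
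\end{proof}

\section{Continuous modifications in higher dimensions}\label{sec:higher}

A \emph{cell} is a continuous mapping $\chi:[0,1]^d\to M$, with $d\ge2$, that maps $(0,1)^d$ homeomorphically onto an open subset $O$ of $M$. We identify $O$ with $(0,1)^d$. In this section we assume (TF 3), and we fix countably many cells whose images cover $M$. We first discard regular paths until a generic curve avoids those that remain. We then send the exceptional points along a countable network of generic curves.

\subsection{Thin sets}

\begin{definition}
A closed set $A\subset\R\times M$, with sections $A_t\subset M$, is \emph{thin} if for each of the fixed cells
\begin{enumerate}[(a)]
\item $A_t\cap O$ has empty interior for every $t\in\R$;
\item for every $u\in\Q$, any two open balls in $O$ are joined by a segment disjoint from $A_u$.
\end{enumerate}
\end{definition}

Since $d\ge2$, the graph of a continuous curve defined on a closed interval is thin.

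\begin{lemma}\label{lem:avoid}
Let $A$ be thin and let $J$ be a compact interval. The curves whose graphs are disjoint from $A$ form a dense open subset of $C(J,O)$.
\end{lemma}

\begin{proof}
Openness is clear. Let $c\in C(J,O)$ and $\eta>0$. By (a), each $t\in J$ has a neighborhood $J_t$ in $J$ and an open ball $B_t\subset O$ such that $J_t\times B_t$ misses $A$ and lies in the open tube $\{(r,y):|y-c(r)|<\eta\}$. By compactness, we can cut $J$ at rational points $u_1<\dots<u_{n-1}$ so that the $l$-th closed piece lies in the interior of some $J_t$. Let $B^l$ be the corresponding ball.

By (b), there is a segment from $B^l$ to $B^{l+1}$ that misses $A_{u_l}$. By convexity it lies in the tube at time $u_l$. For small $\delta$, both properties persist at all times in $[u_l-\delta,u_l+\delta]$. Traverse the segment during this time interval, and move inside the balls $B^l$ at the remaining times. The resulting curve misses $A$ and is $\eta$-close to $c$.
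\end{proof}

\begin{lemma}\label{lem:thin}
Suppose that some $\sP^{(1)}_t(x,\cdot)$ is not a Dirac mass. Then the sets $\cK_m$ of Theorem \ref{thm:regular} can be chosen so that the trace of each $\cK_m(\varphi)$ is thin.
\end{lemma}

\begin{proof}
By weak continuity there are a rational $\tau>0$, a point $x_0\in M_0$ and a Borel set $C$ with $0<\sP^{(1)}_\tau(x_0,C)<1$. For $u\in\Q$, the variables
\[
1_C\big(X^{(u+l\tau,x_0)}_{u+(l+1)\tau}\big),\qquad l\ge0,
\]
are Borel functions of $\Phi$. By \eqref{eq:markov}, they are i.i.d., non-degenerate and independent of $\cF_u$.

Consider the triples formed by a rational time and two rational balls in a common cell. List them as $(u_i,B_i,B_i')$, each triple occurring infinitely often. A long enough block of the above variables gives a finitely valued function $\zeta_i$ of $\Phi$ that is independent of $\cF_{u_i}$ and takes each value with probability at most $2^{-i}$. Since $d\ge2$, we can assign to these values pairwise disjoint segments from $B_i$ to $B_i'$. Choose $\delta_i>0$ so that their $\delta_i$-neighborhoods in $M$ are disjoint. Let $L_i$ be the segment assigned to $\zeta_i$.

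For every $p$, the variable $X^p_{u_i}$ is $\cF_{u_i}$-measurable and lies in at most one of these neighborhoods. Hence $\PP[\rho(X^p_{u_i},L_i)<\delta_i]\le2^{-i}$. By the Borel--Cantelli lemma, the sets
\[
\cK'_m(\varphi)=\{\gamma\in\cK_m(\varphi):\ \rho(\gamma(u_i),L_i(\varphi))\ge\delta_i\text{ for all }i\ge m\}
\]
have all the properties stated for $\cK_m$ in Theorem \ref{thm:regular}. The trace $A$ of $\cK'_m(\varphi)$ is closed by compactness, and it satisfies (b) by construction.

Suppose that (a) fails, so that some $A_t$ contains a closed ball $\bar B=\bar B(y_0,r)\subset O$. The paths $\gamma\in\cK'_m(\varphi)$ with $i(\gamma)\le t$ and $\gamma(t)\in\bar B$ form a compact set. By equicontinuity, there is a rational $u>t$ such that all of them satisfy $\gamma(u)\in O$ and $|\gamma(u)-\gamma(t)|\le r/2$. By coalescence, $\theta(\gamma(t))=\gamma(u)$ defines a mapping $\theta:\bar B\to O$. Its graph is compact, so it is continuous.

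If $|z-y_0|\le r/2$, the mapping $y\mapsto z+y-\theta(y)$ sends $\bar B$ into itself. By Brouwer's theorem it has a fixed point, and so $z\in\theta(\bar B)\subset A_u$. Thus $A_u$ contains a ball, which contradicts (b).
\end{proof}

\subsection{Existence of a strong measurable continuous modification}

\begin{theorem}\label{thm:higher}
Suppose that $M$ is covered by the images of countably many cells, and assume (TF 3). Then $\psi^0$ has a strong measurable continuous modification.
\end{theorem}

\begin{proof}
If $\sP^{(1)}_t(x,\cdot)=\delta_{\phi_t(x)}$ for all $(t,x)$, then $\phi$ is a continuous semiflow and $\psi_{s,t}=\phi_{t-s}$ is the required modification. Otherwise take $\cK_m$ as in Lemma \ref{lem:thin}. Let $A^m$ be the trace of $\cK_m(\varphi)$, and let $A=\bigcup_mA^m$.

\emph{The network.} For each cell, consider the closed dyadic cubes $Q\subset\R\times[0,1]^d$ of side $2^{-n}$, $n\ge0$. Cubes of different cells are regarded as distinct. Write $Q=[s_Q,s_Q+2^{-n}]\times\bar U_Q$, where $U_Q\subset O$ is an open cube, and put $t_Q=s_Q+2^{1-n}$. If $n\ge1$, the parent $Q^*$ of $Q$ satisfies $t_Q<t_{Q^*}$. If $n=0$, we put $t_{Q^*}=\infty$. Let $I_Q=[t_Q,t_{Q^*})$.

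Enumerate the cubes of all cells, with parents before their children. We define curves $c_Q:\bar I_Q\to O$ in this order by
\[
c_Q(t)=(1-\lambda(t))\,c_{Q^*}(t_{Q^*})+\lambda(t)\,g_Q(t),\qquad\lambda(t)=\frac{t_{Q^*}-t}{t_{Q^*}-t_Q},
\]
where $g_Q\in C(\bar I_Q,U_Q)$ is to be chosen. For $n=0$ we put $c_Q=g_Q$. For $n\ge1$, the curve $c_Q$ stays in $U_{Q^*}$ and ends where $c_{Q^*}$ begins.

Call the graph of $c_Q$ over $I_Q$ the \emph{arc} of $Q$. We require it to miss $A$ and the graphs of all earlier curves. These form a countable union of thin sets, and $\lambda$ is bounded away from zero on compact subintervals of $I_Q$. By Lemma \ref{lem:avoid}, the admissible $g_Q$ form a dense $G_\delta$ subset of the Polish space $C(\bar I_Q,U_Q)$. By (A2) and induction, admissibility is a Borel property of $(\varphi,g_Q)$. By (A3), we can choose $g_Q$ as a Borel function of $\varphi$. The arcs are then pairwise disjoint and disjoint from $A$.

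\emph{The flow.} We define $\psi_{s,\cdot}(x)$ in three cases.
\begin{enumerate}[(1)]
\item If $(s,x)\in A$, follow a member of $\cK(\varphi)$ that passes through $(s,x)$.
\item If $(s,x)$ lies on the arc of $Q$, follow this arc and then the arcs of the successive ancestors of $Q$.
\item Otherwise, let $Q_0$ be the first cube of side $1$ whose image under $\mathrm{id}\times\chi$ contains $(s,x)$. Let $Q_{n+1}$ be the first child of $Q_n$ with the same property. Then $t_{Q_n}$ decreases strictly to $s$. Put $\psi_{s,s}(x)=x$ and $\psi_{s,t}(x)=c_{Q_n}(t)$ for $t\in I_{Q_n}$.
\end{enumerate}
All trajectories are continuous. In case (3), continuity at $s$ holds because the sets $\chi(\bar U_{Q_n})$ contain $x$ and their diameters tend to zero.

A trajectory of type (1) remains in $A$. A trajectory of type (2) or (3) lies on an arc at every time $t>s$, and obeys rule (2) from then on. This proves (SF 6). Rule (1) is Borel, as in the proof of Theorem \ref{thm:general}, since $A$ is Borel by (A2). The other rules involve countably many Borel choices. Finally, for $p=(s,x)$ we have $X^p\in\cK(\Phi)$ a.s., and then $\psi_{s,\cdot}(x)=X^p$.
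\end{proof}

A manifold of dimension at least two is covered by countably many cells, namely closed cubes in its charts. Theorems \ref{thm:line} and \ref{thm:higher} therefore give the following.

\begin{corollary}\label{cor:manifold}
Let $M$ be a topological manifold of dimension $d\ge1$, with or without boundary. Every stochastic flow of measurable mappings in $M$ that satisfies (TF 3) has a strong measurable continuous modification.
\end{corollary}

\section{Examples}\label{sec:examples}

\subsection{Flows on manifolds and polyhedra}

The hypothesis of Corollary \ref{cor:manifold} concerns only the one-point motion. It covers every flow of mappings in $\R^d$, or in a compact Riemannian manifold without boundary, whose one-point motion is a Brownian motion, whether or not the flow coalesces. For $M=\R$, it contains the existence results for the Tanaka and Burdzy--Kaspi flows in \cite[Sections 6.2 and 6.3]{RR}. Theorem \ref{thm:higher} also applies to countable locally finite simplicial complexes whose maximal simplices have dimension at least two.

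\begin{remark}
When $\psi^0$ comes from an SDE, we do not claim that the trajectories issued from exceptional points solve it. Li and Scheutzow \cite{LS} showed that the local flow of an SDE in $\R^2$ with bounded smooth coefficients can explode from exceptional initial points.
\end{remark}

\subsection{A flow on a metric tree with no strong continuous modification}

As in \cite{LS}, we let exceptional trajectories cross a sequence of ever faster zones. On a tree, the skeleton forces every strong continuous modification to follow them.

For $n\ge1$, call $\{n\}\times[-1,2]$ the $n$-th \emph{track}, and put $o_n=(n,0)$. Let $M$ be obtained by gluing $(n,2)$ to $o_{n+1}$ for each $n$. With the path distance, $M$ is a metric tree whose vertices have degree at most three.

Let $W^n$ be independent two-sided Brownian motions, and let $v_n\ge1$ be constants. A particle on the $n$-th track moves as follows.
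\begin{itemize}
\item In $(-1,1)$, it has the increments of $v_nW^n$.
\item At $-1$, it stops forever.
\item On $[1,2)$, it moves towards $2$ at speed $v_n$. From $o_{n+1}$ it continues on the next track.
\end{itemize}
Let $\psi^0_{s,t}(x)$ be the position at time $t$ of the particle started at $(s,x)$. If it has visited infinitely many tracks by then, put $\psi^0_{s,t}(x)=x$.

\begin{lemma}\label{lem:isflow}
For every choice of $(v_n)$, the family $\psi^0$ is a stochastic flow of measurable mappings whose transition functions satisfy (TF 1)--(TF 3).
\end{lemma}

\begin{proof}
Fix $p$. The particle from $p$ enters each new track at a time independent of the Brownian motion of that track, so it is stopped there with probability $1/2$. Thus it a.s.\ visits finitely many tracks. Each time it hits $1$ or $-1$, the driving Brownian motion a.s.\ crosses the corresponding level immediately. Nearby particles therefore take the same route at nearby times, and
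\begin{equation}\label{eq:ascont}
\text{a.s., the trajectory from $p'$ converges to the trajectory from $p$ as $p'\to p$.}
\end{equation}

Particles that meet stay together, and $\psi^0_{s,t}$ depends only on Brownian increments over $[s,t]$. Hence the $n$-point motions are Markov and time-homogeneous, and (TF 1), (TF 2), (SF 1) and (SF 3) hold. No particle returns to an earlier track. So, for $f\in C_0(M)$, we have $f(\psi^0_{s,t}(x))\to0$ as $x\to\infty$, uniformly in $(s,t,\omega)$. Together with \eqref{eq:ascont}, this gives the Feller property, (SF 4) and (SF 5).

For (SF 2), take Borel mappings $\pi_k:M\to M$ with countable ranges that converge pointwise to the identity. Put $\mathcal J_t(g)(x)=\lim_kg(\pi_kx)$ if the limit exists, and $\mathcal J_t(g)(x)=x$ otherwise. Both identities follow from \eqref{eq:ascont} and independence.

Finally, let $K$ be compact and $r>0$. For small $t$, a particle starting in $K$ can move a distance $r$ in time $t$ only if one of finitely many $W^n$ oscillates by a fixed positive amount during that time. This has probability $o(t)$, which is (TF 3).
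\end{proof}

For $y\in(-1,1)$, let $e_n(t,y)\le\infty$ be the time at which the particle started from $(n,y)$ at time $t$ reaches $o_{n+1}$. It is non-increasing in $y$. We put $e_n(\infty,y)=\infty$. An \emph{itinerary} from $s$ is a sequence $t_0=s,t_1,t_2,\dots$ such that
\[
e_n(t_{n-1},0+)\le t_n\le e_n(t_{n-1},0-)\qquad(n\ge1).
\]
One itinerary is given by $T_0(s)=s$ and $T_n(s)=e_n(T_{n-1}(s),0)$.

\begin{lemma}\label{lem:rigid}
Let $\psi$ be a strong continuous modification of $\psi^0$. Almost surely, for every $s$, the times $t_n$ at which $\psi_{s,\cdot}(o_1)$ first reaches $o_{n+1}$ form an itinerary.
\end{lemma}

\begin{proof}
Almost surely, the skeleton paths are both particle trajectories and trajectories of $\psi$, and \eqref{eq:dense} holds. By (SF 6), two trajectories of $\psi$ that meet stay together. Consider a trajectory $c=\psi_{t,\cdot}(o_n)$.

We claim that $c$ never enters $\{n-1\}\times(1,2)$. Otherwise there are $g<g'$ such that $c(g)=o_n$ and $c$ lies in this interval during $(g,g']$. By \eqref{eq:dense}, some skeleton path lies in this interval at time $g$ and reaches $o_n$ at a time $g''\in(g,g')$. It is behind $c$ at time $g$ and ahead of $c$ at time $g''$. So the two meet and then separate, which is impossible.

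Thus $c$ stays on the $n$-th track until it reaches $o_{n+1}$. It cannot cross the skeleton paths that are at points $(n,y^-)$ and $(n,y^+)$ at time $t$, where $-1<y^-<0<y^+<1$. Hence its hitting time of $o_{n+1}$ lies in $[e_n(t,y^+),e_n(t,y^-)]$. By \eqref{eq:dense}, we may let $y^\pm\to0$. Apply this with $t=t_{n-1}$, when that time is finite, and use (SF 6).
\end{proof}

\begin{theorem}\label{thm:tree}
The constants $v_n$ can be chosen so that $\psi^0$ has no strong continuous modification, measurable or not, and does not satisfy (TF 4).
\end{theorem}

\begin{proof}
Call an interval $J$ \emph{$n$-fast} if every itinerary from a point of $J$ has $t_n<2$. For fixed $J$, this is a co-analytic condition on $(W^1,\dots,W^n)$, so it is measurable after completion. We use two facts, which hold a.s.\ for all rational $s\ne s'$ and all $n$.
\begin{enumerate}[(a)]
\item \emph{If $T_n(s)<2$, then some neighborhood of $s$ is $n$-fast.} Indeed, $T_{k-1}(s)$ is independent of $W^k$. As in \eqref{eq:ascont}, $e_k$ is therefore a.s.\ continuous at $(T_{k-1}(s),0)$ for $k\le n$. By induction on $k$, we get $t_k\to T_k(s)$, uniformly over itineraries, as $t_0\to s$.
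\item \emph{If $T_n(s)<\infty$, then $T_n(s)\ne T_n(s')$.} Indeed, particles that leave $o_k$ at distinct times $t,t'$ reach $o_{k+1}$ simultaneously only if $W^k_t=W^k_{t'}$. This has probability zero when $(t,t')$ is independent of $W^k$.
\end{enumerate}

We construct inductively $v_n$, an event $\Omega_n$ with $\PP[\Omega_n]>1/2$, and on $\Omega_n$ an $n$-fast compact interval $J_n$ with distinct rational endpoints. Both $\Omega_n$ and $J_n$ will depend only on $W^1,\dots,W^n$. Start with $\Omega_0=\Omega$ and $J_0=[0,1]$.

Given step $n$, choose $N$ with $(1-2^{-N})\PP[\Omega_n]>1/2$. On $\Omega_n$, let $r_1,\dots,r_N$ divide $J_n$ into $N+1$ equal parts. The times $\tau_i=T_n(r_i)$ are less than $2$, and they are distinct by (b). Condition on $W^1,\dots,W^n$, and take $\eta>0$ so that the intervals $[\tau_i,\tau_i+\eta]$ are disjoint and end before time $2$. The events $\{e_{n+1}(\tau_i,0)<\tau_i+\eta\}$ are conditionally independent, and their conditional probabilities tend to $1/2$ as $v_{n+1}\to\infty$. By Fatou's lemma, we can fix $v_{n+1}$ so that
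\[
\Omega_{n+1}=\Omega_n\cap\{T_{n+1}(r_i)<2\text{ for some }i\}
\]
has probability greater than $1/2$. By (a), on this event $J_n$ a.s.\ contains an $(n+1)$-fast compact interval with distinct rational endpoints. Let $J_{n+1}$ be the first one in a fixed enumeration.

With probability at least $1/2$, all the $J_n$ are defined. They then have a common point $s^*$. If $\psi$ were a strong continuous modification, Lemma \ref{lem:rigid} would show that $\psi_{s^*,\cdot}(o_1)$ visits every $o_n$ before time $2$. This contradicts continuity, since $\rho(o_1,o_n)\to\infty$.

On the same event, for each $n$ there is a rational $s\in[0,1]$ with $T_n(s)<2$. By \eqref{eq:ascont}, the skeleton paths that start in a fixed compact neighborhood of $[0,1]\times\{o_1\}$ are then not uniformly bounded up to time $2$. So (TF 4) fails, whichever countable dense set is used for the skeleton.
\end{proof}

\begin{remark}
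On metric graphs with branch points, our positive result is Theorem \ref{thm:general}. The initial jump can be removed there under the sufficient conditions of \cite{RR}, which Corollary \ref{cor:manifold} does not replace. We do not know whether it can always be removed on a graph with finitely many edges, or whenever (TF 4) holds.
\end{remark}

\section{Appendix. Measurability results}

Let $Y$ be a standard Borel space, let $Y'$ be a Polish space, and let $B\subset Y\times Y'$ be Borel. We use the following results from \cite{Ke}.
\begin{itemize}
\item[(A1)] An injective Borel mapping between standard Borel spaces has a Borel image and a Borel inverse (Lusin--Souslin; \cite[15.1, 15.2]{Ke}).
\item[(A2)] If all sections $B(y)$ are $\sigma$-compact, then the projection of $B$ on $Y$ is Borel (Arsenin--Kunugui; \cite[18.18]{Ke}).
\item[(A3)] If all sections $B(y)$ are non-meager, or all have positive measure for a fixed Borel probability measure, then there is a Borel mapping $g:Y\to Y'$ with $g(y)\in B(y)$ for all $y$ \cite[18.6, 18.7]{Ke}.
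\item[(A4)] Analytic sets are universally measurable (Lusin; \cite[21.10]{Ke}). In particular, a function $g:Y\to[-\infty,\infty]$ for which all sets $\{g>c\}$ are analytic is Borel off a Borel null set of any given probability measure.
\end{itemize}

\end{document}
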